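\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\mD}{\mathfrak D^\omega}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Inverse transport with isotropic time-harmonic sources\\ up to the diffraction limit}
\author{Claude}
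\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the scattering coefficient of a transport equation from isotropic sources modulated at one frequency $\omega$ and angularly averaged measurements. For a small coefficient in a disk, Bal and Monard gave a convergent iterative reconstruction of the spatial frequencies up to about $\omega^{1/6}$. We give an iteration that converges for every bandwidth up to $2\omega$ when the phase function does not vanish and $\omega$ is large. It works in every dimension $n\ge2$, for bounded measurable coefficients of any size, and is stable under noise. The value $2\omega$ is optimal: perturbations of size one that oscillate just above it change the data by less than any power of $\omega^{-1}$. In the uniform norm on the disk, the contraction constant is at most of order $b/\sqrt\omega$ at bandwidth $b$, and this order is attained.
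\end{abstract}

\section{Introduction}

Isotropic sources and angularly averaged detectors are a standard model of the measurements made in optical tomography. In the stationary regime, they lead to a severely ill-posed problem for the scattering coefficient $k(x)$ \cite{BLM}; see also \cite{ZZ,DFRV} for the instability of absorption reconstructions near the diffusion limit. Time-resolved data \cite{BJ}, or the limit of large modulation frequencies $\omega$ \cite{BJLM}, give access to a weighted X-ray transform of $k$. This leaves the question of how much of $k$ can be recovered from one finite frequency.

The best answer known to us is that of Bal and Monard \cite{BM}. They apply a filtered backprojection of bandwidth $b$ to the data and remove the resulting error by a fixed point iteration. For a disk, and for $k$ small and supported away from the boundary, they show that the iteration contracts in the uniform norm with constant
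\begin{equation}\label{eq:BM}
C\,\frac{b^2+b^5}{\omega}+C\,\frac{b^3}{\sqrt\omega}\log\frac\omega b .
\end{equation}
This restricts $b$ to $O(\omega^{1/6}(\log\omega)^{-1/3})$. They leave dimensions $n\ge3$ open, because the inversion multiplies the data by $\omega^{(n-1)/2}$ and their stationary phase estimates were not designed to absorb this factor.

Here we determine the range of bandwidths in all dimensions, and we remove the smallness condition. If the phase function does not vanish, the range is $b\le2\omega$, and no method with polynomial noise amplification reaches a larger multiple of $\omega$. We keep the fixed point scheme of \cite{BM} but change the linear inverse. By superposing the isotropic sources with suitable phases, we create modulated plane waves inside the domain, and we treat the detectors in the same way. Single scattering from direction $\theta$ to direction $\theta'$ then sees the frequency $\omega(\theta-\theta')$ of $k$.

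Several ideas come from wave scattering. Filtered backpropagation and the synthesis of plane waves from point sources are tools of diffraction tomography \cite{D,DB}. Iterative corrections of the Born approximation for the Schr\"odinger equation at fixed energy are studied in \cite{N,BCR}, and stable and unstable frequency ranges for wave equations in \cite{ABDG,KSZ}. Those results do not apply to transport, for two reasons. Our plane waves have amplitudes that depend on position and direction at leading order. Also, in the plane each further collision gains only $\omega^{-1/2}$, which is just what the inversion loses when $b$ is comparable to $\omega$. A bilinear estimate for double scattering resolves this borderline case.

Section \ref{sec:statement} describes the algorithm and states the results. Section \ref{sec:forward} contains the estimates on the forward problem and on the linear inverse. Convergence is proved in section \ref{sec:proof} and optimality in section \ref{sec:sharp}. Section \ref{sec:convex} treats domains other than balls.

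\section{Statement of the main results}\label{sec:statement}

Let $n\ge2$ and $d=n-1$, and let $\Sm$ be the unit sphere of $\Rm^n$. Let $X\subset\Rm^n$ be bounded, open and convex, with smooth boundary, outer normal $\nu$ and surface measure $dS$. Put $\Gamma_\pm=\{(x,v)\in\partial X\times\Sm:\pm\nu\cdot v>0\}$. For a source at $x_0\in\partial X$, the density of particles solves
\begin{equation}\label{eq:transport}
\begin{aligned}
v\cdot\nabla u+(\sigma(x)+i\omega)u&=k(x)\int_\Sm\phi(v',v)u(x,v')\,dv' &&\text{in }X\times\Sm,\\
u&=\delta(x-x_0)&&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
The datum $\mD[k](x_0,x_c)$ is the current $\int_{v\cdot\nu>0}u(x_c,v)\,v\cdot\nu\,dv$ at $x_c\in\partial X$, minus its value for $k=0$. It is given by the collision series \eqref{eq:series}, which converges for any bounded $k$ when $\omega$ is large. We assume the following throughout.

\begin{hypothesis}\label{hyp}
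The unknown $k$ is bounded, measurable, and vanishes outside a given compact set $K\subset X$. The real function $\sigma\in C^n(\overline X)$ and the phase function $\phi\in C^\infty(\Sm\times\Sm)$ are known. For some $\beta\in(0,2]$, we have $\phi(\theta,\theta')\ne0$ whenever $|\theta-\theta'|\le\beta$.
\end{hypothesis}

Some $\beta$ exists as soon as $\phi(\theta,\theta)\neq0$ for all $\theta$, which is also required in \cite{BM}. If $\phi$ never vanishes, as for isotropic or Henyey--Greenstein scattering, then $\beta=2$. We write $\|\cdot\|_p$ for the norm of $L^p(K)$ and extend functions on $K$ by zero.

Let $x_\pm=x\pm\tau_\pm(x,\theta)\theta$ be the ends of the chord of $X$ through $x$ in the direction $\theta$, and let $E(x,y)=\exp(-\int_{[x,y]}\sigma)$. Define
\begin{equation}\label{eq:apm}
a_\pm(x,\theta)=\tau_\pm^{-d/2}\,\frac{E(x,x_\pm)}{E(x_-,x_+)^{1/2}},\qquad
\vartheta(x,\theta)=a_-a_+=(\tau_-\tau_+)^{-d/2}.
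\end{equation}
If $X$ is the ball $B_r$, then $\vartheta$ equals $\rho(x):=(r^2-|x|^2)^{-d/2}$. For other domains we put $\rho=1$. Our unknown is $q=\rho k$, and we set
\[
a(x,\theta,\theta')=\phi(\theta,\theta')\,a_-(x,\theta)\,a_+(x,\theta')/\rho(x).
\]

The linear inverse has two steps. Fix $\chi\in C_c^\infty(X)$ equal to $1$ on $K$, and $\chi_\pm\in C_c^\infty(\Gamma_\pm)$ equal to $1$ on the chords that meet $\supp\chi$. Put $g_\pm=\chi_\pm E(x_-,x_+)^{-1/2}$ on $\Gamma_\pm$ and $g_\pm=0$ elsewhere. The first step is the \emph{synthesis}
\begin{equation}\label{eq:S}
\begin{aligned}
\mS T(\theta,\theta')&=\iint T(x_0,x_c)f_-(x_0,\theta)f_+(x_c,\theta')\,dS(x_0)\,dS(x_c),\\
f_\pm(x',\theta)&=\Big(\frac{i\omega}{2\pi}\Big)^{d/2}e^{\pm i\omega\theta\cdot x'}g_\pm(x',\theta).
\end{aligned}
\end{equation}
For $0<|\zeta|<2$, the pairs of directions with $\theta-\theta'=\zeta$ are
\begin{equation}\label{eq:fibre}
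\theta,\theta'=\sqrt{1-|\zeta|^2/4}\;e\pm\zeta/2,\qquad e\in\Sm\cap\zeta^\perp .
\end{equation}
Let $\mA[F](\zeta)$ be the mean of $F(\theta,\theta')$ over these $e$. Fix a smooth radial filter $0\le\hat\Phi\le1$ on $\Rm^n$, equal to $1$ near $0$ and supported in the closed unit ball. Write $q_b=\hat\Phi(D/b)q$, where $D=-i\nabla$. For $1\le b\le\beta\omega$, the second step is the \emph{backpropagation}
\begin{equation}\label{eq:B}
\mB F(y)=\frac1{(2\pi)^n}\int e^{iy\cdot\xi}\,\hat\Phi\Big(\frac\xi b\Big)\,\mA\Big[\frac{F}{a(y,\cdot)}\Big]\Big(\frac\xi\omega\Big)\,d\xi,\qquad y\in K.
\end{equation}

Let $M>0$ be arbitrary and let $\mQ_M$ be the set of complex functions on $K$ with $\|q\|_\infty\le M$. Let $\Pi$ be the pointwise projection onto the disk $\{|z|\le M\}$. On $\mQ_M$, define the error operator
\[
R[q]=\mB\mS\mD[q/\rho]-q_b .
\]
Given data corrupted by a noise $\fn\in L^2(\partial X\times\partial X)$, we iterate
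\begin{equation}\label{eq:scheme}
q^{(0)}=\mB\mS(\mD[k]+\fn),\qquad q^{(j+1)}=q^{(0)}-R[\Pi q^{(j)}].
\end{equation}
Constants $C$ and $\omega_0$ may depend on $X,K,\sigma,\phi,\beta,M$ and the cutoffs, but not on $\omega$, $b$, $q$ or $\fn$. Our main result is the following.

\begin{theorem}[Reconstruction up to the diffraction limit]\label{thm:main}
Let $X=B_r\subset\Rm^n$, $n\ge2$. For all $\omega\ge\omega_0$, all $1\le b\le\beta\omega$ and all $q=\rho k\in\mQ_M$, the scheme \eqref{eq:scheme} converges in $L^2(K)$, geometrically with ratio $c_1=C\omega^{-1/7}\le\frac12$. Its limit satisfies
\begin{equation}\label{eq:main}
\|q^\star-q_b\|_2\le\frac{c_1}{1-c_1}\,\|q-q_b\|_2+C\,(b\,\omega^{n-1})^{1/2}\,\|\fn\|_{L^2}.
\end{equation}
\end{theorem}

With $b=\beta\omega$ and exact data, this gives $\|q^\star-q\|_2\le C_t\,\omega^{-t}\|k\|_{H^t(\Rm^n)}$ for every $t>0$. It also shows that the data along any unbounded set of frequencies determine a bounded measurable $k$.

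The next result uses the same norm as \cite{BM}. Put
\[
\eps=\omega^{-1/2}\quad(n=2),\qquad\qquad\eps=\omega^{-1}\log\omega\quad(n\ge3).
\]

\begin{theorem}[Uniform norm]\label{thm:sup}
Let $X=B_r$. If $n\ge3$, assume $\sigma\in C^{n+2}(\overline X)$. Let $c_\infty$ be the Lipschitz constant of $R$ on $\mQ_M$ for the norm of $L^\infty(K)$.
\begin{enumerate}
\item[(i)] For $\omega\ge\omega_0$ and $1\le b\le1/\eps$, we have $c_\infty\le Cb\eps$. If $c_\infty<1$ and $\fn=0$, the scheme converges uniformly and
\[
\|q^\star-q_b\|_\infty\le\frac{c_\infty}{1-c_\infty}\|q-q_b\|_\infty .
\]
\item[(ii)] Let $n=2$, $\sigma=0$, $\phi=1$, and let $K$ be a closed disk centered at $0$. There is $c>0$ such that $\liminf_{\omega\to\infty}\sqrt\omega\,c_\infty\ge cb$ for all large $b$.
\end{enumerate}
\end{theorem}

Thus, in the setting of \cite{BM} and without smallness of $k$, the constant \eqref{eq:BM} is replaced by $Cb/\sqrt\omega$. By (ii), neither exponent in this bound can be improved for our scheme.

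The threshold $2\omega$ in theorem \ref{thm:main} does not depend on the choice of scheme.

\begin{theorem}[Optimality of $2\omega$]\label{thm:invisible}
Let $\sigma\in C^\infty(\overline X)$, let $h_0,h_1\in C^\infty(\Rm^n)$ be supported in $K$, and let $e\in\Sm$. Put $k_\pm=h_0\pm h_1\cos(\lambda e\cdot x)$. For all $\delta,N>0$ there is $C_{\delta,N}$ such that, for large $\omega$ and all $\lambda\ge2\omega+\omega^\delta$,
\[
\|\mD[k_+]-\mD[k_-]\|_{L^\infty(\partial X\times\partial X)}\le C_{\delta,N}\,\omega^{-N}.
\]
\end{theorem}

\begin{remark}
Take $h_0\ge|h_1|\not\equiv0$, so that $k_\pm\ge0$, and a filter that is positive in the open unit ball. Let $b=\beta'\omega$ with $\beta'>2$, and let $\lambda=(1+\beta'/2)\omega$. Then $\|(\rho k_+-\rho k_-)_b\|_2$ has a positive limit as $\omega\to\infty$, while the two data sets differ by a noise of size $O(\omega^{-N})$ for every $N$. Hence no reconstruction method satisfies \eqref{eq:main} with $c_1\to0$ at this bandwidth, whatever power of $\omega$ multiplies the noise.
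\end{remark}

The ball is needed only for the explicit inverse and the explicit rate.

\begin{theorem}[Convex domains]\label{thm:convex}
Let $X$ be any smooth bounded convex domain, with real-analytic boundary if $n=2$. Let $0<c_1\le\frac12$. After a modification of $\mB$ of finite rank, which does not depend on $k$, the conclusions of theorem \ref{thm:main} hold with this $c_1$. The rank and the constants $C,\omega_0$ now also depend on $c_1$.
\end{theorem}

\begin{remark}
We do not claim that the exponent $1/7$ is optimal, nor that theorem \ref{thm:sup}(i) is optimal for $n\ge3$. As in \cite{BM}, $\sigma$ is known and $k$ vanishes near $\partial X$. We do not address whether exact data at one frequency determine $k$ exactly.
\end{remark}

\paragraph{Roadmap of proofs.}
Lemma \ref{lem:L} shows that each collision gains a factor $\eps$ in $L^2$. Lemma \ref{lem:waves} identifies the synthesized waves, and lemma \ref{lem:B} bounds $\mB$ and $\mS$. The powers of $\omega$ that grow with the dimension are cancelled by the trace estimate \eqref{eq:herglotz}. Proposition \ref{prop:single} treats single scattering by a commutator argument, and proposition \ref{prop:multiple} treats multiple scattering. The borderline term, double scattering in the plane, is isolated in proposition \ref{prop:double}.

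\section{Forward transport theory and setup for inversion}\label{sec:forward}

In this section $X$ is a general convex domain. We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. Functions take values in $\mathbb C$ or $\ell^2$. The dot product and the pairing $(f,g)=\int_Kf\cdot g$ are bilinear. For a function $F$ on $\Sm\times\Sm$, $\|F\|_\HS$ is its $L^2$ norm and $\|F\|_\op$ is the norm on $L^2(\Sm)$ of the operator with kernel $F$.

\subsection{Auxiliary lemma}

Fix $s=\frac n2+\frac17$. Then $H^s=H^s(\Rm^n)$ is an algebra of bounded functions that contains $C^n_c$. For $f\in L^2(K)$, define
\[
f^*(\xi)=\Big(\int\jb{\xi-p}^{-2s}|\hat f(p)|^2\,dp\Big)^{1/2}.
\]

\begin{lemma}\label{lem:aux}
We have $\|f^*\|_{L^2(\Rm^n)}\le C\|f\|_2$ and $|\widehat{h\cdot f}(\xi)|\le C\|h\|_{H^s}f^*(\xi)$. Moreover,
\begin{equation}\label{eq:herglotz}
\big\|\big(e^{\pm i\omega\theta\cdot x}h(\cdot,\theta),f\big)\big\|_{L^2(\Sm,d\theta)}\le C\omega^{-d/2}\sup_\theta\|h(\cdot,\theta)\|_{H^s}\,\|f\|_2 .
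\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $2s>n$. The second is the Cauchy--Schwarz inequality for the convolution of $\hat h$ and $\hat f$. The third follows from the second and from $\sup_p\int_\Sm\jb{\omega\theta-p}^{-2s}d\theta\le C\omega^{-d}$.
\end{proof}

Estimate \eqref{eq:herglotz} is a version with amplitudes of the trace estimate of Agmon and H\"ormander \cite{AH}.

\subsection{The collision series}

Extend $\phi$ to a smooth periodic function on $\Rm^{2n}$, expand it in a Fourier series, and take square roots of the coefficients. This gives
\[
\phi(v',v)=\alpha_-(v')\cdot\alpha_+(v),\qquad\alpha_\pm\in C^\infty(\Sm;\ell^2).
\]
Let $U(x)=\int\alpha_-(v)u(x,v)\,dv$. Integration of \eqref{eq:transport} along lines gives $U=G_-(\cdot,x_0)+L(kU)$ on $K$, and $\mD[k]=(G_+(\cdot,x_c),kU)$. Here
\begin{align*}
G_\pm(x,x')&=e^{-i\omega|x-x'|}E(x,x')\frac{|\nu(x')\cdot v|}{|x-x'|^d}\,\alpha_\pm(v),\qquad v=\pm\frac{x'-x}{|x'-x|},\\
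Lf(x)&=\int_\Sm\int_0^{\tau_-(x,v)} e^{-i\omega t}E(x-tv,x)\,\alpha_-(v)\;\alpha_+(v)\cdot f(x-tv)\,dt\,dv .
\end{align*}
The collision series is therefore
\begin{equation}\label{eq:series}
\mD[k]=\sum_{m\ge1}T_m[k,\dots,k],\qquad T_m[k_1,\dots,k_m]=\big(G_+(\cdot,x_c),\,k_mL\cdots k_2Lk_1G_-(\cdot,x_0)\big).
\end{equation}
The kernel of $L$ is a matrix of rank at most one and of norm $O(|x-y|^{-d})$. Hence $L$ and its transpose are bounded on $L^\infty(K)$, uniformly in $\omega$.

In $L^2$ there is a gain, by the mechanism of velocity averaging \cite{GLPS}. Write $E(x-tv,x)=E_v(x)/E_v(x-tv)$, where $E_v(x)=E(x_-(x,v),x)$. The functions $\chi E_v^{\pm1}$ are bounded in $H^s$ uniformly in $v$. Choose $\psi\in C_c^\infty(\Rm)$ equal to $1$ on $[0,\operatorname{diam}X]$, and let $H(\tau)=\int_0^\infty e^{-it\tau}\psi(t)\,dt=O(\jb\tau^{-1})$. By Plancherel's formula,
\begin{equation}\label{eq:Lform}
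(g,Lf)=\frac1{(2\pi)^n}\int_\Sm\int_{\Rm^n}H(\omega+v\cdot\eta)\,\hat f_v(\eta)\,\hat g_v(-\eta)\,d\eta\,dv,
\end{equation}
where $f_v=E_v^{-1}\alpha_+(v)\cdot f$ and $g_v=E_v\,\alpha_-(v)\cdot g$. For a measurable $A\subset\Rm^n$, define $L_A$ by restricting this integral to $\eta\in A$.

\begin{lemma}\label{lem:L}
Let $\fm(\eta)=\int_\Sm\jb{\omega+v\cdot\eta}^{-1}dv$. On $L^2(K)$, we have $\|L_A\|\le C\sup_A\fm$ and $\|L\|\le C\eps$. If $n=2$ and $1\le t\le\omega$, then
\begin{equation}\label{eq:m}
\fm(\eta)\le C(\omega t)^{-1/2}\log(2+t)\qquad\text{whenever }\jb{|\eta|-\omega}\ge t/2 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:aux} gives $|(g,L_Af)|\le C\int_A\fm(\eta)f^*(\eta)g^*(-\eta)\,d\eta$, hence the first bound. The inequalities $\fm\le C\eps$ and \eqref{eq:m} are checked in appendix \ref{app:m}.
\end{proof}

Since $G_\pm$ are bounded on $K\times\partial X$, it follows that
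\begin{equation}\label{eq:Tm}
|T_m[k_1,\dots,k_m]|\le C^m\eps^{m-1}\prod_j\|k_j\|_\infty .
\end{equation}
For $\omega\ge\omega_0$ and $\rho k\in\mQ_M$, the equation for $U$ thus has a unique solution in $L^2(K)$, and \eqref{eq:series} converges uniformly.

\subsection{Synthesis of plane waves}

Define $u_\pm$ and $a_\pm^\omega$ by
\[
u_\pm(x,\theta)=\int_{\partial X}G_\pm(x,x')f_\pm(x',\theta)\,dS(x')=e^{\pm i\omega\theta\cdot x}a^\omega_\pm(x,\theta).
\]
Then $F_m:=\mS T_m$ is given by
\begin{equation}\label{eq:Fm}
F_m[k_1,\dots,k_m](\theta,\theta')=\big(u_+(\cdot,\theta'),\,k_mL\cdots k_2Lk_1u_-(\cdot,\theta)\big).
\end{equation}

\begin{lemma}\label{lem:waves}
Let $r_\pm=\chi\,(a_\pm^\omega-\alpha_\pm(\theta)a_\pm)$. Uniformly in $\theta$:
\begin{enumerate}
\item[(i)] $\|r_\pm\|_{H^s}\le C\omega^{-1/7}$;
\item[(ii)] $\|r_\pm\|_{H^s}\le C\omega^{-1}$ if $\sigma\in C^{n+2}(\overline X)$;
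\item[(iii)] $\sup_x|r_\pm|\le C\omega^{-1}$ if $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the minus sign; the other case follows by reversing directions. Let $\sigma\in C^N(\overline X)$. With $w=x-x'$, the oscillating factor in $a_-^\omega$ is $e^{-i\omega(|w|-\theta\cdot w)}$. Appendix \ref{app:par} gives a global change of variables that makes this phase quadratic:
\begin{equation}\label{eq:morse}
\chi a_-^\omega=\Big(\frac{i\omega}\pi\Big)^{d/2}\int_{\theta^\perp}e^{-i\omega|z|^2}V(x,z)\,dz,\qquad V(x,0)=\chi\,\alpha_-(\theta)\,a_- .
\end{equation}
Here $V$ is $C^N$ and compactly supported, uniformly in $\theta$. If $\tilde V$ is its Fourier transform in $z$, then
\[
r_-=\frac1{(2\pi)^d}\int\big(e^{i|\zeta|^2/4\omega}-1\big)\tilde V(x,\zeta)\,d\zeta .
\]
Let $0<\gamma\le1$ satisfy $s+2\gamma+d/2<N$. By the Cauchy--Schwarz inequality,
\[
\|r_-\|_{H^s}\le C\omega^{-\gamma}\int|\zeta|^{2\gamma}\|\tilde V(\cdot,\zeta)\|_{H^s}\,d\zeta\le C\omega^{-\gamma}\|V\|_{H^N}.
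\]
We may take $(\gamma,N)=(\frac17,n)$ or $(1,n+2)$, which proves (i) and (ii). If $d=1$, the function $(e^{i\zeta^2/4}-1)/\zeta^2$ is in $H^1(\Rm)$, so it is the Fourier transform of an integrable function. By scaling, $r_-$ is the integral of $\partial_z^2V(x,\cdot)$ against a function of $L^1$ norm $C/\omega$. This proves (iii).
\end{proof}

In particular, $\chi a_\pm^\omega$ are bounded in $H^s$. So $u_\pm$ are bounded on $K$, and \eqref{eq:herglotz} applies to them.

\subsection{Bounds on the linear inverse}

For $F\ge0$ or integrable, we have
\begin{equation}\label{eq:jac}
\int_{|\zeta|<2}\mA[F]\,d\zeta=c_n\iint F\,J(\theta-\theta')\,d\theta\,d\theta',\qquad J(\zeta)=|\zeta|\Big(1-\frac{|\zeta|^2}4\Big)^{\frac{3-n}2}.
\end{equation}
Indeed, both measures are invariant under $O(n)$, so it suffices to compare the distributions of the angle $\gamma$ between $\theta$ and $\theta'$. Since $|\zeta|=2\sin\frac\gamma2$, these are constant multiples of $|\zeta|^{n-1}\cos\frac\gamma2\,d\gamma$ and $J\sin^{n-2}\gamma\,d\gamma$, which agree. For $n=2$, $J=|\theta\wedge\theta'|=\sin\gamma$.

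\begin{lemma}\label{lem:B}
For $1\le b\le\beta\omega$,
\begin{align}
\|\mB F\|_2^2&\le C\int\hat\Phi(\xi/b)^2\mA[|F|^2](\xi/\omega)\,d\xi\le C'b\,\omega^d\|F\|_\HS^2,\label{eq:B2}\\
\|\mB F\|_\infty&\le Cb\,\omega^d\|F\|_\op\qquad\text{if also }b\le\omega,\label{eq:Binf}\\
\|\mS\fn\|_\HS&\le C\|\fn\|_{L^2}.\label{eq:Sbound}
\end{align}
\end{lemma}

\begin{proof}
The functions $\chi/a(\cdot,\theta,\theta')$ with $|\theta-\theta'|\le\beta$ are bounded in $H^s$. By lemma \ref{lem:aux},
\[
|(h,\mB F)|\le C\int\hat\Phi(\xi/b)\mA[|F|](\xi/\omega)\,h^*(-\xi)\,d\xi,
\]
which gives the first inequality in \eqref{eq:B2}. Put $\lambda=b/\omega\le2$. The filter vanishes to infinite order on the unit sphere, and $1-|\zeta|/\lambda\le1-|\zeta|/2$. Hence $\hat\Phi(\zeta/\lambda)^2J(\zeta)\le C\lambda$, and \eqref{eq:jac} gives the second inequality.

If $\lambda\le1$, we use \eqref{eq:jac} to write
\[
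\mB F(y)=\frac{c_nb\,\omega^d}{(2\pi)^n}\iint e^{i\omega y\cdot(\theta-\theta')}\,h_\lambda\Big(\frac{\theta-\theta'}\lambda\Big)\frac{\rho(y)F(\theta,\theta')}{a_-(y,\theta)a_+(y,\theta')\phi(\theta,\theta')}\,d\theta\,d\theta',
\]
where $h_\lambda(z)=|z|\hat\Phi(z)(1-\lambda^2|z|^2/4)^{(3-n)/2}$. Since $s<\frac n2+1$, the functions $h_\lambda$ are bounded in $H^s$, so $\hat h_\lambda$ is bounded in $L^1$. On the domain of integration, $1/\phi$ is the restriction of a smooth periodic function and has an absolutely convergent Fourier series. Expand both factors in exponentials. The factor multiplying $F$ in the integral becomes a superposition, with bounded total mass, of products $g_1(\theta)g_2(\theta')$ with $|g_j|\le1$. Each product contributes at most $C\|F\|_\op$. This proves \eqref{eq:Binf}.

Finally, $\mS$ is the tensor product of the operators with kernels $f_\pm$, and we bound each by the usual $TT^*$ argument. If $g_\pm(x',\theta_1)g_\pm(x',\theta_2)\ne0$, then $\pm\nu\cdot\theta_j\ge c>0$ for $j=1,2$. The part of $\theta_1-\theta_2$ tangent to $\partial X$ at $x'$ then has length at least $c'|\theta_1-\theta_2|$. After $n$ integrations by parts,
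\[
\Big|\int f_\pm(x',\theta_1)\overline{f_\pm(x',\theta_2)}\,dS\Big|\le C\omega^d\jb{\omega(\theta_1-\theta_2)}^{-n}.
\]
As $n>d$, Schur's test gives \eqref{eq:Sbound}.
\end{proof}

\section{Proof of theorems \ref{thm:main} and \ref{thm:sup}(i)}\label{sec:proof}

\subsection{Main outline and proof}

With $k=q/\rho$ and $F_m[k]=F_m[k,\dots,k]$, split $R=R_1+R_2$, where
\[
R_1q=\mB F_1[k]-q_b,\qquad R_2[q]=\sum_{m\ge2}\mB F_m[k].
\]
Throughout the section, $\omega\ge\omega_0$ and $1\le b\le\beta\omega$.

\begin{proposition}\label{prop:single}
For any convex $X$,
\begin{equation}\label{eq:R1gen}
\|R_1q\|_2\le C\omega^{-1/7}\|q\|_2+C\|q\|_{H^{-1/7}(\Rm^n)}.
\end{equation}
If $X=B_r$, the last term may be omitted. Under the assumptions of theorem \ref{thm:sup}(i), $\|R_1q\|_\infty\le Cb\eps\|q\|_\infty$.
\end{proposition}

\begin{proposition}\label{prop:multiple}
For any convex $X$ and $q,\tilde q\in\mQ_M$,
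\begin{align*}
\|R_2[q]-R_2[\tilde q]\|_2&\le C\omega^{-1/6}\log\omega\;\|q-\tilde q\|_2,\\
\|R_2[q]-R_2[\tilde q]\|_\infty&\le Cb\eps\,\|q-\tilde q\|_\infty\qquad\text{if }b\le\omega .
\end{align*}
\end{proposition}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:sup}(i)]
We follow the fixed point argument of \cite{BM}. By the two propositions, $R$ has Lipschitz constant at most $c_1=C\omega^{-1/7}$ on $\mQ_M$ in $L^2$. The map $\Pi$ does not increase distances. So the map defining \eqref{eq:scheme} is a $c_1$-contraction of $L^2(K)$, and its fixed point satisfies
\[
q^\star-q_b=R[q]-R[\Pi q^\star]+\mB\mS\fn .
\]
Since $\Pi q=q$, lemma \ref{lem:B} gives
\[
\|q^\star-q_b\|_2\le c_1\|q-q_b\|_2+c_1\|q_b-q^\star\|_2+C(b\omega^d)^{1/2}\|\fn\|_{L^2},
\]
and \eqref{eq:main} follows. For large $\omega$ we have $1/\eps\le\min(1,\beta)\,\omega$. The same argument in $L^\infty(K)$ then proves theorem \ref{thm:sup}(i).
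\end{proof}

\subsection{Proof of proposition \ref{prop:single}}

Write $F_1[k]=F_1^0+F_1^r$, where
\[
F_1^0(\theta,\theta')=\int e^{-i\omega(\theta-\theta')\cdot x}a(x,\theta,\theta')q(x)\,dx .
\]
The remainder $F_1^r$ is the same integral with $aq$ replaced by $(r_-\cdot a_+^\omega+a_-\alpha_-\cdot r_+)k$. Lemmas \ref{lem:aux} and \ref{lem:waves}(i) give
\begin{equation}\label{eq:F1r}
|F_1^r(\theta,\theta')|\le C\omega^{-1/7}k^*(\omega(\theta-\theta')).
\end{equation}
By the first inequality in \eqref{eq:B2}, $\|\mB F_1^r\|_2\le C\omega^{-1/7}\|q\|_2$. The main term is $\mB F_1^0=q_b+\mC q$, with
\begin{align*}
\mC q(y)&=\frac1{(2\pi)^n}\iint e^{i(y-x)\cdot\xi}\,\hat\Phi(\xi/b)\,\mA[\kappa(x,y,\cdot)](\xi/\omega)\,q(x)\,dx\,d\xi,\\
\kappa(x,y,\theta,\theta')&=\chi(x)^2\chi(y)^2\Big(\frac{a_-(x,\theta)a_+(x,\theta')\rho(y)}{a_-(y,\theta)a_+(y,\theta')\rho(x)}-1\Big).
\end{align*}
The amplitude $\kappa$ vanishes for $x=y$. If $X$ is a ball, it also vanishes for $\theta=\theta'$.

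\paragraph{The bound in $L^2$.}
Every $f\in C_c^n(\Rm^n\times\Sm)$ satisfies
\[
\int\jb p^{1/7}\|\hat f(p,\cdot)\|_{C^{2/7}(\Sm)}\,dp\le C\|f\|_{H^n(\Rm^n\times\Sm)}.
\]
This follows from Sobolev embedding on $\Sm$ and the Cauchy--Schwarz inequality in $p$, because $(\frac n2+\frac17)+(\frac d2+\frac27)<n$. Finiteness of the left side is preserved under products. Hence
\begin{equation}\label{eq:wiener}
\kappa=\iint e^{ip\cdot x+ip'\cdot y}\kappa_{p,p'}(\theta,\theta')\,dp\,dp',\qquad\iint\jb p^{1/7}\|\kappa_{p,p'}\|_{C^{2/7}}\,dp\,dp'<\infty .
\end{equation}
Let $\mu_{p,p'}(\xi)=\hat\Phi(\xi/b)\mA[\kappa_{p,p'}](\xi/\omega)$, extended by zero. Since $\kappa(y,y,\cdot)=0$, we have $\iint e^{i(p+p')\cdot y}\mu_{p,p'}(\xi)\,dp\,dp'=0$. Therefore
\begin{equation}\label{eq:comm}
\mC q(y)=\iint e^{i(p+p')\cdot y}\,\big[\mu_{p,p'}(D+p)-\mu_{p,p'}(D)\big]q(y)\,dp\,dp' .
\end{equation}

It remains to estimate the increments of $\mu(\xi)=\hat\Phi(\xi/b)\mA[g](\xi/\omega)$ when $\|g\|_{C^{2/7}}\le1$. Let $0<|\xi|\le|\xi'|$ and $|\xi-\xi'|=|p|$. We may assume $|\xi|<b$, since otherwise both values vanish. Then $\mu(\xi)-\mu(\xi')=\mathrm I+\mathrm{II}$, where
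\[
\mathrm I=\big(\hat\Phi(\xi/b)-\hat\Phi(\xi'/b)\big)\mA[g](\xi/\omega),\qquad
\mathrm{II}=\hat\Phi(\xi'/b)\big(\mA[g](\xi/\omega)-\mA[g](\xi'/\omega)\big),
\]
and $\mathrm{II}=0$ unless $|\xi'|<b\le2\omega$. A rotation within distance $2|p|/|\xi'|$ of the identity takes $\xi/|\xi|$ to $\xi'/|\xi'|$. Use it to match the vectors $e$ in the two means. By \eqref{eq:fibre}, matched pairs $(\theta,\theta')$ are at distance $O(\ell)$, where $\ell=|p|/|\xi'|+(|p|/\omega)^{1/2}$. So $|\mathrm I|\le C\min(1,|p|/b)$ and $|\mathrm{II}|\le C\ell^{2/7}$. Using $|\xi'|\le b+|p|$ for the first term and $|\xi'|\le2\omega$ for the second, we get
\[
|\mu(\xi)-\mu(\xi')|\le C(|p|/|\xi'|)^{1/7}\le C\jb p^{1/7}\jb{\xi'}^{-1/7}.
\]
The last step uses $|p|\le2|\xi'|$. With \eqref{eq:wiener} and \eqref{eq:comm}, this gives $\|\mC q\|_2\le C\|q\|_{H^{-1/7}}$ and proves \eqref{eq:R1gen}.

For the ball, each $\kappa_{p,p'}$ vanishes on $\theta=\theta'$, so we may also use $|\mA[g](\zeta)|\le C|\zeta|^{2/7}$. Then
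\[
|\mathrm I|\le C\min\Big(1,\frac{|p|}b\Big)\Big(\frac b\omega\Big)^{2/7},\qquad
|\mathrm{II}|\le C\min\Big(\frac{|\xi'|}\omega,\ell\Big)^{2/7}.
\]
Both are at most $C(|p|/\omega)^{1/7}$; for the second, note that $\min(|\xi'|/\omega,|p|/|\xi'|)\le(|p|/\omega)^{1/2}$. Hence $\|\mC q\|_2\le C\omega^{-1/7}\|q\|_2$.

\paragraph{The bound in $L^\infty$.}
Now $X=B_r$ and $b\le1/\eps\le\omega$. We have $\sigma\in C^N$, with $N=2$ if $n=2$ and $N=n+2$ otherwise. Normalize $\|q\|_\infty=1$.

For $n=2$, lemma \ref{lem:waves}(iii) gives $|F_1^r|\le C/\omega$, so $\|\mB F_1^r\|_\infty\le Cb^2/\omega$ by \eqref{eq:B}. For $n\ge3$, lemma \ref{lem:waves}(ii) and the dual form of \eqref{eq:herglotz}, used once in $\theta$ and once in $\theta'$, give $\|F_1^r\|_\op\le C\omega^{-d-1}$. So $\|\mB F_1^r\|_\infty\le Cb/\omega$ by \eqref{eq:Binf}.

To treat $\mC$, extend $\kappa$ homogeneously of degree zero in each direction. For $|\theta-\theta'|\le1$, Taylor's formula gives $\kappa=(\theta-\theta')\cdot\kappa'$ with $\kappa'\in C^{N-1}$. By \eqref{eq:fibre}, $\mA[\kappa'](\zeta)$ is a $C^{N-1}$ function of $(|\zeta|,\zeta/|\zeta|)\in[0,1]\times\Sm$. Thus, uniformly in $x$ and $y$,
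\[
\big|\partial_\xi^\gamma\big(\hat\Phi(\xi/b)\mA[\kappa](\xi/\omega)\big)\big|\le C\omega^{-1}|\xi|^{1-|\gamma|},\qquad|\gamma|\le N-1 .
\]
Decompose smoothly into dyadic pieces $|\xi|\sim\lambda\le2b$. By integration by parts, each piece has a kernel bounded by $C\omega^{-1}\lambda^{n+1}\jb{\lambda(x-y)}^{1-N}$. Its integral over $x\in K$ is $O(\lambda^2/\omega)$ if $n=2$ and $O(\lambda/\omega)$ if $n\ge3$. Summing, we find $\|R_1q\|_\infty\le Cb^2/\omega$ if $n=2$ and $\|R_1q\|_\infty\le Cb/\omega$ if $n\ge3$. Both are $O(b\eps)$ because $b\eps\le1$. \qed

\subsection{Proof of proposition \ref{prop:multiple}}

By multilinearity, $F_m[k]-F_m[\tilde k]=\sum_{j=1}^mF_{m,j}$. Here $F_{m,j}=F_m[k_1,\dots,k_m]$, with $k_j=k-\tilde k$ and every other argument equal to $k$ or $\tilde k$.

By \eqref{eq:Fm}, lemma \ref{lem:L} and two uses of \eqref{eq:herglotz},
\begin{equation}\label{eq:Fop}
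\|F_{m,j}\|_\op\le C^m\omega^{-d}\eps^{m-1}\|k_j\|_\infty .
\end{equation}
Summing and applying \eqref{eq:Binf} proves the uniform estimate.

For the $L^2$ estimate, fix $\theta$. Since $L$ is bounded on $L^\infty$, the function $k_jL\cdots Lk_1u_-(\cdot,\theta)$ has $L^2$ norm at most $C^j\|k_j\|_2$. Apply lemma \ref{lem:L} to the remaining $m-j$ factors $L$, then \eqref{eq:herglotz} in $\theta'$, and integrate in $\theta$. The same argument can be run from the other end with the transpose of $L$. We obtain
\[
\|F_{m,j}\|_\HS\le C^m\omega^{-d/2}\eps^{\,l}\,\|k_j\|_2,\qquad l=\max(j-1,m-j).
\]
For each $l$ there are $2l+1$ pairs $(m,j)$, and all have $m\le2l+1$. Therefore
\begin{equation}\label{eq:FHS}
\sum_{m\ge2}\|F_m[k]-F_m[\tilde k]\|_\HS\le C\omega^{-d/2}\eps\,\|k-\tilde k\|_2 .
\end{equation}
By \eqref{eq:B2}, the Lipschitz constant of $R_2$ is $O(b^{1/2}\eps)$. For $n\ge3$ this is $O(\omega^{-1/2}\log\omega)$, and we are done.

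Let $n=2$. The terms with $l\ge2$ contribute $O(b^{1/2}\eps^2)=O(\omega^{-1/2})$. The remaining terms are $F_{3,2}$, $F_{2,1}$ and $F_{2,2}$. For the first, we claim that
\[
\sup_{x\in K}\int_\Sm|(Lk_1u_-)(x,\theta)|^2\,d\theta\le C\omega^{-1}\log\omega .
\]
The part of the kernel of $L$ where $|x-y|\le1/\omega$ contributes $O(1/\omega)$ pointwise. The other part has squared $L^2(dy)$ norm $O(\log\omega)$, summed over its rows. Applying \eqref{eq:herglotz} to each row proves the claim. Lemma \ref{lem:L} and \eqref{eq:herglotz} now give
\[
\|F_{3,2}\|_\HS^2\le C\omega^{-1}\eps^2\int_\Sm\|k_2Lk_1u_-\|_2^2\,d\theta\le C\omega^{-3}\log\omega\,\|k_2\|_2^2 .
\]
So this term contributes $O((\omega^{-1}\log\omega)^{1/2})$ to the Lipschitz constant. The last two terms are covered by the following proposition. \qed

\begin{proposition}\label{prop:double}
For $n=2$,
\[
\|\mB F_2[k_1,k_2]\|_2\le C\omega^{-1/6}\log\omega\;\min\big(\|k_1\|_2\|k_2\|_\infty,\ \|k_1\|_\infty\|k_2\|_2\big).
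\]
\end{proposition}

\subsection{Proof of proposition \ref{prop:double}}

Normalize the minimum to be $1$, so that also $\|k_1\|_2\|k_2\|_2\le C$. Let $T$ be a power of $2$ comparable to $\omega^{1/3}$. Partition $\Rm^2$ according to the distance $\Delta=\big||\eta|-\omega\big|$ into
\[
A_1=\{\Delta\le1\},\qquad A_t=\{t/2<\Delta\le t\}\quad(t=2,4,\dots,T),\qquad A_\infty=\{\Delta>T\}.
\]
Let $F^t$ be $F_2$ with $L$ replaced by $L_{A_t}$. Far from the circle $|\eta|=\omega$, the operator $L$ is smaller. By lemma \ref{lem:L} and the argument leading to \eqref{eq:FHS}, $\|F^\infty\|_\HS\le C\omega^{-1/2}(\omega T)^{-1/2}\log\omega$. Hence
\begin{equation}\label{eq:far}
\|\mB F^\infty\|_2\le CT^{-1/2}\log\omega .
\end{equation}

Near the circle, we use that the Jacobian $J$ vanishes for parallel directions. Put $P(\xi)=k_1^*(\xi)$ and $Q(\xi)=k_2^*(-\xi)$. In the rest of this proof, $\|\cdot\|$ is the norm of $L^2(\Rm^2)$. Apply \eqref{eq:Lform} with $f=k_1u_-(\cdot,\theta)$ and $g=k_2u_+(\cdot,\theta')$. Lemma \ref{lem:aux} and \eqref{eq:m} give
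\begin{equation}\label{eq:It}
|F^t|\le C(\omega t)^{-1/2}\log\omega\;I_t,\qquad I_t(\theta,\theta')=\int_{A_t}P(\eta+\omega\theta)\,Q(\eta+\omega\theta')\,d\eta .
\end{equation}
Let $e_\eta=\eta/|\eta|$. We need two facts, each valid for both $P$ and $Q$:
\begin{align}
\int_\Sm\int_{A_t}P(\eta+\omega\theta)^2\,|\theta\wedge e_\eta|\,d\eta\,d\theta&\le\frac{4t}\omega\|P\|^2,\label{eq:fact1}\\
\int_\Sm\Big|\int_{A_t}Q(\eta+\omega\theta')h(\eta)\,d\eta\Big|^2d\theta'&\le C\Big(\frac t\omega\Big)^{1/2}\|Q\|^2\,\|h\|_{L^2(A_t)}^2 .\label{eq:fact2}
\end{align}

For \eqref{eq:fact1}, substitute $\xi=\eta+\omega\theta$. For fixed $\xi\neq0$, the function $\theta\mapsto|\xi-\omega\theta|$ takes each value at most twice, and its derivative has modulus $\omega|\theta\wedge e_\eta|$. On the domain of integration, its values lie in an interval of length $2t$. So the integral of $|\theta\wedge e_\eta|$ in $\theta$ is at most $4t/\omega$.

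For \eqref{eq:fact2}, put $\delta=(t/\omega)^{1/2}$ and split the kernel in two. By \eqref{eq:fact1}, the part where $|\theta'\wedge e_\eta|>\delta$ has squared Hilbert--Schmidt norm at most $4\delta\|Q\|^2$. By the Cauchy--Schwarz inequality in $\eta$, the other part contributes at most
\[
\|Q\|^2\int_\Sm\int_{A_t\cap\{|\theta'\wedge e_\eta|\le\delta\}}|h|^2\,d\eta\,d\theta'\le C\delta\,\|Q\|^2\|h\|^2_{L^2(A_t)} .
\]

Now insert the inequality
\[
|\theta\wedge\theta'|^{1/2}\le|\theta\wedge e_\eta|^{1/2}+|\theta'\wedge e_\eta|^{1/2}
\]
in the integral defining $|\theta\wedge\theta'|^{1/2}I_t$. To the first resulting term, apply \eqref{eq:fact2} with $h=P(\eta+\omega\theta)|\theta\wedge e_\eta|^{1/2}$, and then \eqref{eq:fact1}. The second term is symmetric. This yields
\[
\big\||\theta\wedge\theta'|^{1/2}I_t\big\|_\HS\le C(t/\omega)^{3/4}.
\]
By \eqref{eq:jac} and \eqref{eq:B2}, $\|\mB F\|_2\le C\omega\||\theta\wedge\theta'|^{1/2}F\|_\HS$. With \eqref{eq:It}, we get $\|\mB F^t\|_2\le C(t/\omega)^{1/4}\log\omega$. Summing over $t\le T$ and adding \eqref{eq:far},
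\[
\|\mB F_2\|_2\le C\big((T/\omega)^{1/4}+T^{-1/2}\big)\log\omega\le C\omega^{-1/6}\log\omega .
\]
This proves the proposition. \qed

\section{Proof of theorems \ref{thm:invisible} and \ref{thm:sup}(ii)}\label{sec:sharp}

\subsection{Proof of theorem \ref{thm:invisible}}

We keep track of the total frequency transferred in each term of the series. For the Born series of the Schr\"odinger equation, a similar count appears in \cite{LM}.

By \eqref{eq:Tm}, the terms with $m$ above a threshold depending only on $N$ sum to $O(\omega^{-N})$. So we may fix $m$. Expand the cosines in exponentials. In $T_m[k_+]-T_m[k_-]$, the terms with an even number of oscillating factors cancel. In each remaining term, write the collision points as $x+y_j$, with $y_1=0$. For fixed $y_2,\dots,y_m$, the integral in $x$ is, up to a factor of modulus one,
\[
\int e^{i\Psi(x)}V(x)\,dx,\qquad\Psi=l\lambda\,e\cdot x-\omega|x-x_0|-\omega|x+y_m-x_c|,
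\]
where $l$ is an \emph{odd} integer. The amplitude $V$ is smooth, independent of $\omega$ and $\lambda$, and supported where $x,x+y_m\in K$. Each of its $x$-derivatives is $O(\prod_j|y_{j+1}-y_j|^{-d})$, and this product is integrable over the bounded set of relevant $y$.

Let $\gamma_1$ and $\gamma_2$ be the cosines of the angles that $e$ makes with $x-x_0$ and with $x+y_m-x_c$. With $\partial_e=e\cdot\nabla_x$, we have $\partial_e\Psi=l\lambda-\omega(\gamma_1+\gamma_2)$. Since $|l|\ge1$,
\[
|\partial_e\Psi|\ge\lambda-2\omega+\omega(1-|\gamma_1|)+\omega(1-|\gamma_2|)\ge\omega^\delta .
\]
Moreover, $\partial_e|x-x_0|=\gamma_1$ and $\partial_e\gamma_1=(1-\gamma_1^2)/|x-x_0|$. By induction, $|\partial_e^j\gamma_1|\le C_j(1-\gamma_1^2)$ for $j\ge1$ on the support of $V$, and likewise for $\gamma_2$. Hence $|\partial_e^j\Psi|\le C_j|\partial_e\Psi|$ for $j\ge1$, so every $\partial_e$-derivative of $1/\partial_e\Psi$ is $O(\omega^{-\delta})$. Each integration by parts along $e$ therefore gains $\omega^{-\delta}$, uniformly in $x_0$, $x_c$ and $\lambda$. We integrate by parts at least $N/\delta$ times and then integrate in $y$. \qed

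\subsection{Proof of theorem \ref{thm:sup}(ii)}

Here we may take $\alpha_\pm=1$. Let $k(x)=h(|x|)\cos(l\arg x)$, where $l$ is an even integer with $|l-b|\le1$. The profile $h\ge0$ is smooth, nonzero and independent of $b$; we choose $h(|x|)$ supported in $K\setminus\{0\}$, with $\rho h\le M$. By \eqref{eq:Fop} and \eqref{eq:Binf}, $R[q]+R[-q]=2\mB F_2[k]+O(b\eps^3)$. Since $R[0]=0$ and $\mB F_2[k]$ is continuous,
\[
Mc_\infty\ge|\mB F_2[k](0)|-Cb\,\omega^{-3/2}.
\]

Fix $b$ and let $\omega\to\infty$. By lemmas \ref{lem:L} and \ref{lem:waves}, replacing $a_\pm^\omega$ by $a_\pm$ changes $F_2$ by $O(\omega^{-3/2})$. For the smooth function $f=ka_-(\cdot,\theta)$, stationary phase in $v$ gives
\begin{align*}
e^{i\omega\theta\cdot x}L(e^{-i\omega\theta\cdot x}f)&=\int_0^\infty\!\!\int_\Sm e^{-i\omega t(1-v\cdot\theta)}f(x-tv)\,dv\,dt\\
&=\Big(\frac{2\pi}{i\omega}\Big)^{1/2}\int_0^\infty f(x-t\theta)\frac{dt}{\sqrt t}+O_b(\omega^{-1}).
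\end{align*}
Indeed, the remainder at fixed $t$ is $O_b((\omega t)^{-1/2}\jb{\omega t}^{-1})$. The critical point $v=-\theta$ carries a factor $e^{-2i\omega t}$ and integrates to $O_b(\omega^{-1})$.

For $|\xi|\le b$, both directions in \eqref{eq:fibre} tend to $e\perp\xi$. Write $\xi=\lambda e^\perp$ and $x_j=pe^\perp+t_je$. Since $a(0,\cdot)=1$, we find that $\sqrt\omega\,\mB F_2[k](0)$ tends to an absolute nonzero constant times
\[
Y_b=\int_\Sm\int_\Rm w_b(p)\iint_{t_1<t_2}\frac{k(x_1)a_-(x_1,e)\,k(x_2)a_+(x_2,e)}{\sqrt{t_2-t_1}}\,dt_1\,dt_2\,dp\,de .
\]
Here $w_b(p)=\int e^{-i\lambda p}|\lambda|\hat\Phi(\lambda/b)\,d\lambda=b^2w_1(bp)$, with $\hat\Phi$ identified with its even profile, and $w_1\in L^1(\Rm)$. Because $l$ is even, integration in $e$ turns the product of the two cosines into
\[
\pi\cos\big(l\arctan(p/t_1)-l\arctan(p/t_2)\big).
\]
Replace $p$ by $p/b$ and let $b\to\infty$. This factor tends to $\pi\cos(p\Lambda)$, where $\Lambda=1/t_1-1/t_2$. By dominated convergence and Fourier inversion,
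\[
\frac{Y_b}b\longrightarrow2\pi^2\iint_{t_1<t_2}\frac{|\Lambda|\,\hat\Phi(\Lambda)\,h(|t_1|)\,h(|t_2|)}{\sqrt{(r+t_1)(t_2-t_1)(r-t_2)}}\,dt_1\,dt_2>0 .
\]
This proves the lower bound. \qed

\section{Proof of theorem \ref{thm:convex}}\label{sec:convex}

We may assume that $X$ is not a ball, so that $q=k$. Only the last term of \eqref{eq:R1gen} fails to be small. It is compact, and we remove it using the weighted X-ray transform
\[
P_\vartheta k(x,e)=\int\vartheta(x+te,e)\,k(x+te)\,dt,
\]
which also governs the time-dependent problem \cite{BJ}.

This transform is injective on $L^2(K)$. If $\partial X$ is analytic, then $\vartheta$ is analytic and positive on $X\times\Sm$. By \cite[Theorem 1]{FSU}, the X-ray transform with an analytic nonvanishing weight is injective on compactly supported distributions. If $n\ge3$, we use \cite[Theorem 1.3]{PSUZ}: for a smooth nonvanishing weight on a compact manifold of dimension at least three, an $L^2$ function whose weighted ray transform vanishes is zero near every strictly convex boundary point. Apply this with the weight $\chi\vartheta+1-\chi$, where we take $0\le\chi\le1$, on the smallest closed ball centered at $0$ that contains $\supp k$. If $k\neq0$, its support touches the boundary of that ball, so $P_\vartheta k\ne0$.

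Let $\psi$ be continuous and compactly supported on $\{(\xi,e):\xi\ne0,\ e\in\Sm\cap\xi^\perp\}$. For large $\omega$, define
\[
\ell_\psi(F)=\int\operatorname*{mean}_{e\perp\xi}\Big[\psi(\xi,e)\frac{F(\theta,\theta')}{\phi(e,e)}\Big]d\xi,\qquad
\psi^\sharp(x)=\int e^{-ix\cdot\xi}\operatorname*{mean}_{e\perp\xi}\big[\psi(\xi,e)\vartheta(x,e)\big]d\xi,
\]
with $\theta,\theta'$ given by \eqref{eq:fibre} for $\zeta=\xi/\omega$. By \eqref{eq:jac}, \eqref{eq:F1r} and the continuity of $a$,
\begin{equation}\label{eq:ell}
|\ell_\psi(F)|\le C_\psi\,\omega^{d/2}\|F\|_\HS,\qquad\sup_{\|k\|_2\le1}\big|\ell_\psi(F_1[k])-(\psi^\sharp,k)\big|\xrightarrow[\omega\to\infty]{}0 .
\end{equation}
If $(\psi^\sharp,k)=0$ for every $\psi$, then the Fourier transform of $\vartheta(\cdot,e)k$ vanishes on $e^\perp$ for every $e$. The Fourier slice theorem gives $P_\vartheta k=0$, so $k=0$. The functions $\psi^\sharp$ are therefore dense in $L^2(K)$.

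Let $\delta>0$. The embedding $L^2(K)\subset H^{-1/7}(\Rm^n)$ is compact. Approximate it by an orthogonal projection of finite rank, and then use the density just proved. We obtain finitely many $h_j\in L^2(K)$ and $\psi_j$, independent of $\omega$ and $b$, such that
\[
\Big\|k-\sum_j(\psi_j^\sharp,k)h_j\Big\|_{H^{-1/7}}\le\delta\|k\|_2\qquad\text{for all }k\in L^2(K).
\]
Replace $\mB$, both in $R$ and in \eqref{eq:scheme}, by
\[
\tilde\mB F=\mB F-\sum_j\ell_{\psi_j}(F)\,R_1h_j .
\]
The linear part of the new error operator is $R_1\big(k-\sum_j\ell_{\psi_j}(F_1[k])h_j\big)$. By \eqref{eq:R1gen} and \eqref{eq:ell}, its norm is at most $C\delta+o(1)$ as $\omega\to\infty$, uniformly in $b$, with $C$ independent of $\delta$. By proposition \ref{prop:multiple}, \eqref{eq:FHS} and \eqref{eq:ell}, the nonlinear part has Lipschitz constant at most $C\omega^{-1/6}\log\omega+C_\delta\,\eps$. Finally, $\|\tilde\mB\mS\fn\|_2\le C_\delta(b\omega^d)^{1/2}\|\fn\|_{L^2}$. Choose $\delta$ with $C\delta\le c_1/2$, and then $\omega_0$ large. The proof of theorem \ref{thm:main} now applies without change. \qed

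\appendix

\section{Formulas for lemma \ref{lem:L}}\label{app:m}

If $|\eta|\le\omega/2$, then $\fm(\eta)\le C/\omega$. Let $|\eta|>\omega/2$. For $n\ge3$, the variable $v\cdot\eta/|\eta|$ has a bounded density on $[-1,1]$. Hence
\[
\fm(\eta)\le C\int_{-1}^1\jb{\omega+|\eta|\tau}^{-1}d\tau\le C\frac{\log(2+|\eta|)}{|\eta|}\le C\frac{\log\omega}\omega .
\]
For $n=2$, let $\gamma$ be the angle between $v$ and $-\eta$. Put $\delta=|\eta|-\omega$ and $\tau=|\eta|(1-\cos\gamma)$, so that $\omega+v\cdot\eta=\tau-\delta$. The range $\gamma\ge\pi/2$ contributes $O(1/\omega)$. On the rest, $d\gamma\le C(\omega\tau)^{-1/2}d\tau$. Therefore
\[
\fm(\eta)\le\frac C\omega+\frac C{\sqrt\omega}\int_0^\infty\frac{d\tau}{\sqrt\tau\,\jb{\tau-\delta}}\le\frac C\omega+C\,\frac{\log(2+|\delta|)}{\sqrt{\omega\jb\delta}} .
\]
This gives \eqref{eq:m}, and the case $t=1$ gives $\fm\le C\eps$.

\section{Formulas for lemma \ref{lem:waves}}\label{app:par}

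We prove \eqref{eq:morse}. Fix $\theta$ and let $\Sigma=\{x'\in\partial X:\nu\cdot\theta<0\}$. For $x\in X$ and $x'\in\Sigma$, put $w=x-x'$ and $v=w/|w|$. By convexity $\nu\cdot v<0$, so $v\ne-\theta$. We can thus use parabolic coordinates $t>0$, $z\in\theta^\perp$:
\[
w=tz+\tfrac12(t^2-|z|^2)\,\theta,\qquad|w|=\tfrac12(t^2+|z|^2),\qquad|w|-\theta\cdot w=|z|^2 .
\]
For fixed $z$, the curve $t\mapsto x-w$ has velocity $-(z+t\theta)=-(|w|/t)(v+\theta)$ and constant acceleration $-\theta$. At a point of $\Sigma$, both have a positive component along $\nu$. So the curve crosses $\Sigma$ transversally, and afterwards stays beyond the tangent hyperplane. By convexity, it meets $\Sigma$ at most once.

It follows that $(x,x')\mapsto(x,z)$ is a diffeomorphism from $X\times\Sigma$ onto an open set, depending smoothly on $\theta$. Since $|\nu\cdot v||w|^{-d}dS=dv$, we obtain \eqref{eq:morse} with
\[
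V(x,z)=2^{-d/2}\chi(x)\,E(x,x')\,g_-(x',\theta)\,\alpha_-(v)\,\Big|\frac{dv}{dz}\Big|,
\]
extended by zero. The bounds on $V$ are uniform because $\supp\chi\subset X$ and $\supp g_-\subset\Gamma_-$ are compact. At $z=0$ we have $v=\theta$, $x'=x_-$ and $t=\sqrt{2\tau_-}$. The component of $v$ in $\theta^\perp$ is $tz/|w|$, so $|dv/dz|=(2/\tau_-)^{d/2}$ there. Hence $V(x,0)=\chi\,\alpha_-(\theta)\,a_-$.

\end{document}
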